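\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Negative Association and Diagonal Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Borcea, Br\"and\'en and Liggett that strongly Rayleigh measures have the strongest form of negative association (CNA+). Stability of the generating polynomial makes the covariance matrix {\em diagonally dominant} with non-positive off-diagonal entries, and we show that any measure having this property under all conditionings is negatively associated. The proof uses no homogenization, no hyperbolic polynomials and no Grace-Walsh-Szeg\"o theorem. We also give a short proof that symmetric exclusion processes preserve the strongly Rayleigh property.
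\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

Let $X=(X_1,\ldots,X_n)$ be a random point of $\{0,1\}^n$ with law $\mu$. One calls $\mu$ {\em negatively associated} if
\begin{equation*}
\Cov(F,G)\le 0 \tag*{(NA)}
\end{equation*}
whenever $F$ and $G$ are increasing functions of two disjoint sets of coordinates. For positive association the FKG theorem \cite{FKG} reduces all the required inequalities to a local condition. Its literal negative counterpart is false, and Pemantle \cite{P} asked for checkable conditions to take its place. The main answer is due to Borcea, Br\"and\'en and Liggett \cite[Theorem 4.9]{BBL}. If the generating polynomial of $\mu$ does not vanish when all its variables lie in the open upper half-plane, in which case $\mu$ is called {\em strongly Rayleigh}, then $\mu$ is negatively associated and remains so under conditioning, projections and external fields. This applies to spanning tree measures, to determinantal measures of positive contractions, and to symmetric exclusion processes started from product measures.

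The proof in \cite{BBL} rests on an induction of Feder and Mihail \cite{FM}, completed by Lyons \cite[Theorem 6.5]{Ly}. At each step the induction needs a {\em variable of positive influence} \cite{DJR}, that is, a coordinate whose covariance with a given increasing function is non-negative. If the number of particles $N=X_1+\cdots+X_n$ is constant, such a coordinate exists because these covariances add up to zero. In general its existence is the difficult point, see \cite[\S 1.5]{P} and \cite[\S 1]{KN}. In \cite{BBL} the problem is solved by writing $\mu$ as a projection of a strongly Rayleigh measure on $2n$ coordinates for which $N$ is constant. For this the generating polynomial is homogenized, using G\aa rding's theory of hyperbolicity cones \cite{G}, and then polarized, using the Grace-Walsh-Szeg\"o theorem. The later accounts known to us, such as \cite{P2,W}, take the same route.

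In this paper we find the variable of positive influence without changing the measure. We use only two consequences of stability, namely
$$
\Cov(X_j,X_k)\le 0\quad (j\neq k)\qquad\text{and}\qquad \Cov(X_j,N)\ge 0 .
$$
After fixing the terminology in \S\ref{s2}, we derive both in \S\ref{ss-stab} from the sign of the imaginary part of a logarithmic derivative. The new step is in \S\ref{ss-infl}: if the two inequalities hold under all conditionings, then every increasing function has non-negative covariance with $N$. To see this, one conditions on the coordinate of largest influence. In \S\ref{ss-na} a single further induction gives negative association. These three arguments make up the entire proof, and they quote no earlier result.

Some of the ingredients are known. The induction in \S\ref{ss-na} is that of \cite{FM,Ly,P}, with its two stages merged. The inequality $\Cov(X_j,N)\ge 0$ appears in the work of Ghosh, Liggett and Pemantle \cite[\S 3]{GLP}. There it is deduced from the stochastic covering property \cite{PP}, which depends on the theorem we want to prove, so a direct argument is needed. Ours uses the standard partial fraction expansion of a rational function mapping one half-plane into another. Related uses of zero-free regions to control logarithmic derivatives and sums of influences are found in \cite{MSS,AASV}. The closest precedent for \S\ref{ss-infl} is due to Kahn and Neiman \cite[\S 2]{KN}. For almost exchangeable measures they condition on the exceptional coordinate and compare an increasing event with the sum of the other coordinates, using symmetry where we use induction. We have not found the resulting criterion, Theorem~\ref{t-crit}, in the literature.

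The principal application in \cite{BBL} is to symmetric exclusion processes. Besides negative association, it requires that partial symmetrization preserve stability. In \S\ref{s4} we prove this by factoring a quadratic polynomial, and so recover that application as well.

\section{Negative Dependence Properties}\label{s2}

\subsection{Operations on Measures}\label{ss-op}

Throughout, ``measure'' means probability measure, and no assumption is made on its support. We write $[n]=\{1,\ldots,n\}$, $N_A=\sum_{j\in A}X_j$ for $A\subseteq[n]$, $N=N_{[n]}$, $\one=(1,\ldots,1)$ and $\pa_j=\pa/\pa z_j$. The {\em generating polynomial} of a measure $\mu$ on $\{0,1\}^n$ is
$$
g_\mu(z)=\EE\big[z_1^{X_1}\cdots z_n^{X_n}\big].
$$
It is {\em multi-affine}, that is, of degree at most one in each variable. A {\em projection} of $\mu$ is the law of a subfamily of the coordinates.

Given functions $w_1,\ldots,w_n:\{0,1\}\to[0,\infty)$, define the {\em reweighting} $\mu^w$ by
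$$
\mu^w(x)=\frac1Z\,\mu(x)\prod_{j=1}^n w_j(x_j),
$$
provided that the normalizing constant $Z$ is non-zero. The reweighting is {\em positive} if no $w_j$ takes the value $0$. There are two familiar special cases. Imposing the {\em external field} $(a_1,\ldots,a_n)$, $a_j\ge0$, corresponds to $w_j(0)=1$, $w_j(1)=a_j$. {\em Conditioning} on the values of some (or none) of the coordinates corresponds to indicator functions $w_j$. We retain the conditioned coordinates as constants; deleting them would be a projection.

\begin{definition}[\cite{P}]\label{d-cna}
A measure is CNA if all its conditionings are NA. It is CNA+ if every measure obtained from it by external fields and projections is CNA.
\end{definition}

We record three immediate facts.
\begin{itemize}
\item[(i)] Successive reweightings compose to a reweighting, a reweighting of a projection is a projection of a reweighting, and NA passes to projections. Hence $\mu$ is CNA+ if all its reweightings are NA.
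\item[(ii)] Each reweighting is a limit of positive ones: replace $w_j$ by $w_j+\eps$ and let $\eps\downarrow0$.
\item[(iii)] The generating polynomial of a positive reweighting is a positive multiple of $g_\mu(a_1z_1,\ldots,a_nz_n)$, where $a_j=w_j(1)/w_j(0)>0$.
\end{itemize}

\subsection{Strongly Rayleigh and Diagonally Dominant Measures}\label{ss-def}

Let $\HH=\{z\in\CC:\im z>0\}$.

\begin{definition}[\cite{BBL}]\label{d-sr}
A polynomial in $\CC[z_1,\ldots,z_n]$ is {\em stable} if it has no zero in $\HH^n$. A measure is {\em strongly Rayleigh} if its generating polynomial is stable.
\end{definition}

\begin{definition}\label{d-dd}
A measure is {\em diagonally dominant}, or DD, if
\begin{align*}
\Cov(X_j,X_k)&\le 0\quad\text{for all } j\neq k, \tag*{(D1)}\\
\Cov(X_j,N)&\ge 0\quad\text{for all } j. \tag*{(D2)}
\end{align*}
It is {\em conditionally diagonally dominant}, or CDD, if all its conditionings are DD.
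\end{definition}

In the presence of (D1), condition (D2) says that $\sum_{k\ne j}|\Cov(X_j,X_k)|\le\Var(X_j)$, whence the name. Limits of DD measures are DD, and conditionings of CDD measures are CDD.

\section{Negative Association for Strongly Rayleigh Measures}\label{s3}

This section is devoted to the following result, which is \cite[Theorem 4.9]{BBL}.

\begin{theorem}\label{t-main}
Every strongly Rayleigh measure on $\{0,1\}^n$ is CNA+.
\end{theorem}

\subsection{Stability Gives Diagonal Dominance}\label{ss-stab}

\begin{lemma}\label{l-dd}
Every strongly Rayleigh measure is DD.
\end{lemma}

\begin{proof}
Let $g$ be the generating polynomial, fix $j$, and set $\phi=\pa_jg/g$. Given $z\in\HH^n$, freeze all variables but the $j$-th. The resulting affine function is either constant, and then $\phi(z)=0$, or has a zero $\zeta\notin\HH$, and then $\phi(z)=1/(z_j-\zeta)$. Therefore
\begin{equation}\label{e-pick}
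\im\phi\le0\quad\text{on }\HH^n.
\end{equation}

Since $g(\one)=1$, the function $\phi$ is analytic near $\one$, with real Taylor coefficients. Let $k\neq j$ and let $e_k$ be the $k$-th unit vector. For small $\eps>0$, \eqref{e-pick} and continuity give
$$
0\ge\im\phi(\one+i\eps e_k)=\eps\,\pa_k\phi(\one)+O(\eps^2).
$$
As $\pa_k\phi(\one)=\Cov(X_j,X_k)$, this proves (D1).

Next consider the real rational function $\psi(t)=\phi(t,\ldots,t)$, which satisfies
\begin{equation}\label{e-psi}
t\psi(t)=\frac{\EE[X_jt^N]}{\EE[t^N]}.
\end{equation}
The right-hand side lies in $[0,1]$ for $t>0$, so $\psi$ vanishes at infinity. The polynomial $g(t,\ldots,t)$ has no zeros in $\HH$, in the mirror image of $\HH$, or in $(0,\infty)$, so the poles of $\psi$ lie in $(-\infty,0]$. Near a pole $-\rho$ of order $m$ we have $\psi(t)\sim c(t+\rho)^{-m}$ with $c$ real and non-zero. Taking $t=-\rho+\eps e^{i\alpha}$ and letting $\eps\downarrow0$, we see from \eqref{e-pick} that $c\sin m\alpha\ge0$ for all $\alpha\in(0,\pi)$. Hence $m=1$ and $c>0$. Thus $\psi$ is a finite, possibly empty, sum
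$$
\psi(t)=\sum_\ell\frac{c_\ell}{t+\rho_\ell},\qquad c_\ell>0,\quad\rho_\ell\ge0 .
$$
Differentiating \eqref{e-psi} at $t=1$ now gives (D2):
\[
\Cov(X_j,N)=\sum_\ell\frac{c_\ell\rho_\ell}{(1+\rho_\ell)^2}\ge0.\qedhere
\]
\end{proof}

\subsection{Variables of Positive Influence}\label{ss-infl}

For a function $V$ on $\{0,1\}^n$ put $\beta_j(V)=\Cov(V,X_j)/\Var(X_j)$, with $\beta_j(V)=0$ if $X_j$ is almost surely constant. Because $X_j$ takes at most two values, $\EE[V\mid X_j]$ is an affine function of $X_j$ with slope $\beta_j(V)$. The law of total covariance therefore reads
\begin{equation}\label{e-tot}
\Cov(F,V)=\EE\big[\Cov(F,V\mid X_j)\big]+\beta_j(V)\Cov(F,X_j).
\end{equation}
If the measure is DD and $j\in A$, then
$$
0\le\Cov(X_j,N)\le\Cov(X_j,N_A)\le\Var(X_j),
$$
by (D2) for the first inequality and (D1) for the other two. Consequently
\begin{equation}\label{e-beta}
0\le\beta_j(N_A)\le1,\qquad j\in A.
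\end{equation}

The two inductions below are carried out for all CDD measures simultaneously.

\begin{lemma}\label{l-infl}
Let $\mu$ be CDD, let $\emptyset\ne A\subseteq[n]$, and let $F$ be an increasing function of the coordinates in $A$. Then $\Cov(F,N_A)\ge0$. In particular, $\Cov(F,X_j)\ge0$ for some $j\in A$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A=\{j\}$, then $F=a+bX_j$ with $b\ge0$ and the claim is clear. Suppose that $|A|\ge2$, and choose $j\in A$ for which $\Cov(F,X_j)$ is largest. Once $X_j$ is fixed, $F$ is an increasing function of the coordinates in $A\setminus\{j\}$, and $N_A$ differs from $N_{A\setminus\{j\}}$ by a constant. So $\Cov(F,N_A\mid X_j)\ge0$ by induction. The choice of $j$ and \eqref{e-tot} now yield
$$
|A|\Cov(F,X_j)\ \ge\ \Cov(F,N_A)\ \ge\ \beta_j(N_A)\Cov(F,X_j).
$$
By \eqref{e-beta} we have $|A|>\beta_j(N_A)$, so comparing the two ends shows that $\Cov(F,X_j)\ge0$. Since $\beta_j(N_A)\ge0$, the second inequality then gives $\Cov(F,N_A)\ge0$.
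\end{proof}

\subsection{Diagonal Dominance Gives Negative Association}\label{ss-na}

\begin{theorem}\label{t-crit}
Every CDD measure is NA.
\end{theorem}

\begin{proof}
Let $F$ and $G$ be increasing functions of the coordinates in disjoint sets $A$ and $B$, which we may take to be non-empty. We show that $\Cov(F,G)\le0$ by induction on $|A|+|B|$. For $|A|=|B|=1$ this is (D1). Otherwise we may assume by symmetry that $|A|\ge2$. Lemma~\ref{l-infl} provides $j\in A$ with $\Cov(F,X_j)\ge0$. The induction hypothesis for the sets $\{j\}$ and $B$ gives $\beta_j(G)\le0$. Applied to the sets $A\setminus\{j\}$ and $B$ after conditioning on $X_j$, it gives $\Cov(F,G\mid X_j)\le0$. Thus both terms on the right of \eqref{e-tot}, with $V=G$, are non-positive.
\end{proof}

\begin{corollary}\label{c-plus}
If every positive reweighting of $\mu$ is DD, then $\mu$ is CNA+.
\end{corollary}

\begin{proof}
By (ii) of \S\ref{ss-op}, every reweighting of $\mu$ is DD. A conditioning of a reweighting is again a reweighting, so every reweighting is CDD, and hence NA by Theorem~\ref{t-crit}. Now apply (i) of \S\ref{ss-op}.
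\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Multiplication by a positive number maps $\HH$ onto itself. So by (iii) of \S\ref{ss-op}, the positive reweightings of a strongly Rayleigh measure are strongly Rayleigh. They are DD by Lemma~\ref{l-dd}, and Corollary~\ref{c-plus} applies.
\end{proof}

\begin{remark}
A measure is called {\em Rayleigh} if all its positive reweightings satisfy (D1). If $N$ is constant, then (D2) holds with equality. Corollary~\ref{c-plus} therefore also shows that homogeneous Rayleigh measures and their projections are CNA+, which is \cite[Theorem 4.10]{BBL}. In the same way, Theorem~\ref{t-crit} contains the theorem of Feder and Mihail in the form \cite[Theorem 4.8]{BBL}.
\end{remark}

\begin{remark}
Condition (D2) is not necessary for CNA+. The measure in Counterexample~3 of \cite[\S 7]{BBL} is CNA+ by \cite[Corollary 6.6]{BBL}. It is carried by two consecutive values of $N$, and its last coordinate is less likely to equal $1$ at the larger value, so (D2) fails. Thus our argument does not decide Pemantle's conjecture \cite{P} that all Rayleigh measures are CNA+.
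\end{remark}

Fang and Ma \cite{FMa} recently enlarged the class of real stable polynomials to the class of {\em G\aa rding polynomials}. They show that multi-affine G\aa rding polynomials with non-negative coefficients are Rayleigh, and obtain negative association in the homogeneous case. By Corollary~\ref{c-plus}, a positive answer to the following question would remove this restriction.

\begin{question}
If $g_\mu$ is a G\aa rding polynomial, do all positive reweightings of $\mu$ satisfy (D2)?
\end{question}

\section{Symmetric Exclusion Processes}\label{s4}

Let $S$ be a countable set, and let $q_{jk}=q_{kj}\ge0$, $j,k\in S$, satisfy $\sup_j\sum_kq_{jk}<\infty$. The {\em symmetric exclusion process} $\eta_t$ on $\{0,1\}^S$ exchanges the coordinates $j$ and $k$ at rate $q_{jk}$, independently for each unordered pair. A measure on $\{0,1\}^S$ is called strongly Rayleigh, or CNA+, if its finite projections are. We now prove \cite[Theorem 5.2]{BBL}.

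\begin{theorem}\label{t-sep}
If the law of $\eta_0$ is strongly Rayleigh, then for every $t\ge0$ the law of $\eta_t$ is strongly Rayleigh, and hence CNA+.
\end{theorem}

The main step is the next lemma, which is \cite[Theorem 4.20]{BBL}. It was first proved with a multivariate Obreschkoff theorem. Elementary proofs, based on explicit stability criteria in two variables, were later given in \cite[\S 1]{BB} and \cite[\S 5]{L2}. The argument below needs no such criterion.

\begin{lemma}\label{l-sym}
If $f\in\CC[z_1,\ldots,z_n]$ is multi-affine and stable and $0\le\theta\le1$, then
$$
\theta f(z_1,z_2,z_3,\ldots,z_n)+(1-\theta)f(z_2,z_1,z_3,\ldots,z_n)
$$
is stable.
\end{lemma}

\begin{proof}
Fix $z\in\HH^n$ and omit $z_3,\ldots,z_n$ from the notation. It suffices to show that $f(z_1,z_2)/f(z_2,z_1)$ is not a negative real number. Choose a M\"obius map $M(t)=(at+b)/(ct+d)$ of the open unit disc $\DD$ onto $\HH$ that sends $0$ to the hyperbolic midpoint of $z_1$ and $z_2$. Then $z_1=M(\zeta)$ and $z_2=M(-\zeta)$ for some $\zeta\in\DD$. The function
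$$
P(t)=(d+ct)(d-ct)\,f\big(M(t),M(-t)\big)
$$
is a polynomial of degree at most two with no zeros in $\DD$. Hence $P(t)=P(0)(1-ut)(1-vt)$ with $|u|,|v|\le1$, and
$$
\frac{f(z_1,z_2)}{f(z_2,z_1)}=\frac{P(\zeta)}{P(-\zeta)}
=\frac{1-u\zeta}{1+u\zeta}\cdot\frac{1-v\zeta}{1+v\zeta}.
$$
Both factors have positive real part, so their product is not a negative real number.
\end{proof}

The passage from the lemma to the process follows \cite[\S 5]{BBL} and uses three standard facts.
\begin{itemize}
\item[(a)] (Hurwitz) A locally uniform limit of stable polynomials is zero-free in $\HH^n$ or identically zero; see \cite[p.~96]{COSW}.
\item[(b)] (Lie) For square matrices of the same size, $e^{L_1+\cdots+L_r}=\lim_{m\to\infty}(e^{L_1/m}\cdots e^{L_r/m})^m$.
\item[(c)] For finite $\Lambda\subseteq S$, let $\eta^\Lambda_t$ be the process with the same initial law in which only exchanges inside $\Lambda$ are made. Then $\eta_t^\Lambda\to\eta_t$ in distribution as $\Lambda\uparrow S$; see \cite[\S I.3]{L1}.
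\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t-sep}]
By (a), limits of strongly Rayleigh measures on $\{0,1\}^n$ are strongly Rayleigh. So are their projections, because $g(1,z_2,\ldots,z_n)$ is the limit of $g(1+\eps z_1,z_2,\ldots,z_n)$ as $\eps\downarrow0$.

Suppose first that $S$ is finite. The generator is the sum over all pairs of the matrices $L_{jk}=q_{jk}(\tau_{jk}-I)$, where $\tau_{jk}$ exchanges the coordinates $j$ and $k$. Since $\tau_{jk}^2=I$,
$$
e^{tL_{jk}}=\theta I+(1-\theta)\tau_{jk},\qquad\theta=\tfrac12\big(1+e^{-2tq_{jk}}\big).
$$
This operator preserves the strongly Rayleigh property by Lemma~\ref{l-sym}. By (b), so does the semigroup of the process.

For general $S$, fix a finite set $K\subseteq S$. For each finite $\Lambda\supseteq K$, the restriction of $\eta^\Lambda_t$ to $\Lambda$ is an exclusion process on $\Lambda$ with strongly Rayleigh initial law. Hence the projection onto $K$ of the law of $\eta^\Lambda_t$ is strongly Rayleigh, and by (c) the same is true for $\eta_t$. Theorem~\ref{t-main} then gives CNA+.
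\end{proof}

\end{document}
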